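# Finite-boundary factors of minimal subshifts: a complete criterion and a classification

Claude

*Autonomous unpublished manuscript*

**Abstract.** Sell and Sieron gave a sufficient condition for a Toeplitz subshift to have a factor with the same odometer whose separating cover has finite boundary. For subshifts with separated holes they gave a different necessary condition. We give a condition that is both necessary and sufficient, for every minimal subshift over every infinite group rotation: one of a family of explicit finite graphs must be disconnected. The components of these graphs classify all such factors. We then answer Sell and Sieron's three questions on factors and their question on word complexity.

## 1. Introduction

### 1.1 Setting

Throughout, $G$ is an infinite compact metrizable abelian group and $\alpha\in G$ generates a dense subgroup. Further, $X\subseteq A^{\mathbb Z}$ is a minimal subshift and $\pi:X\to G$ is continuous with $\pi(\sigma x)=\pi(x)+\alpha$. We write $X_\omega=\pi^{-1}(\omega)$.

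A *window* is a nonempty finite set $I\subset\mathbb Z$. For $u\in A^I$ define the closed set
$$C_u=\pi(\{x\in X:x|_I=u\}).$$
Letters are words on the window $\{0\}$. The *boundary* of $X$ is $B_X=\bigcup_{a\ne b\in A}(C_a\cap C_b)$. Thus $X_\omega$ contains two points that differ at position $n$ exactly when $\omega+n\alpha\in B_X$.

A *factor over $\pi$* is a factor map $\Psi:X\to Y$ onto a subshift such that $\pi=\pi_Y\circ\Psi$ for a factor map $\pi_Y:Y\to G$. We identify two such factors if they have the same fibres. We call $\Psi$ an *FB factor* if $B_Y$ is finite. In that case $\pi_Y$ has one-point fibres, so $Y$ is almost automorphic with maximal equicontinuous factor $G$, and $B_Y$ is the boundary of its separating cover [Pa].

Any two factor maps $X\to(G,+\alpha)$ differ by a constant. So if $\pi$ is the maximal equicontinuous factor of $X$, the factors over $\pi$ are exactly the factor subshifts with the same maximal equicontinuous factor. For Toeplitz subshifts, $\pi$ will always be the map to the associated odometer.

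### 1.2 Previous results

The best results I know on the existence of FB factors are due to Sell and Sieron. For a non-periodic Toeplitz subshift $X$ they prove:

- **(S)** [SS, Theorem 5.2] If $B_X\cap C_a$ has an isolated point for some letter $a$, then $X$ has an FB factor with one-point boundary.
- **(N)** [SS, Theorem 5.4, Corollary 5.5] If $X$ has separated holes and has an FB factor, then $C_a\cap C_b$ has an isolated point for some letters $a\ne b$ (an "isolated value pair").

They also construct two generalised Oxtoby subshifts without isolated value pairs, one with an FB factor and one without. They leave four questions open [SS, Section 5.3 and Remark 4.12].

- **Q1.** When does a generalised Oxtoby subshift have an FB factor?
- **Q2.** How far can the separated holes hypothesis be weakened? How few non-periodic positions can the points of $X$ have while both behaviours above still occur?
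- **Q3.** What are the analogous results for factors with finitely many proximal components, that is, with only finitely many orbits meeting $B_Y$?
- **Q4.** To what extent does finite boundary force a Toeplitz subshift to have non-superlinear word complexity?

There is related work on other classes of factors. Bustos-Gajardo, Kellendonk and Yassawi [BKY] characterise the constant-length substitution shifts that have an aperiodic almost automorphic factor. Espinoza [Es] bounds the number of aperiodic symbolic factors of a subshift of finite topological rank. The alternative "odometer, or circle times a finite cyclic group" in Theorem A appears in the work of Le, Pavlov and Schlortt [LPS] on low maximal pattern complexity, and I do not claim that alternative as new.

### 1.3 New results

**Definition.** For a window $I$ and $\omega\in G$, the finite graph $\Gamma_I(\omega)$ has vertex set
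$$V_I(\omega)=\{u\in A^I:\omega\in C_u\}.$$
Distinct vertices $u,v$ are adjacent if $\omega$ is an accumulation point of $C_u\cap C_v$. We write $\Gamma_0$ for $\Gamma_{\{0\}}$.

The hypothesis of (S) says that some $\Gamma_0(\omega)$ with at least two vertices has an isolated vertex. The conclusion of (N) says that some $\Gamma_0(\omega)$ is not complete. The exact condition is disconnectedness.

**Theorem A (criterion).** For any $X$ and $\pi$ as in 1.1, the following are equivalent.

- (a) Some $\Gamma_I(\omega)$ is disconnected.
- (b) $X$ has an FB factor over $\pi$.
- (c) $X$ has a factor $Y$ over $\pi$ such that at most countably many orbits meet $B_Y$.
- (d) $X$ has a two-letter FB factor $Y$ over $\pi$ such that $\pi_Y$ is two-to-one over one orbit and one-to-one elsewhere.

If (a) holds at $\omega$, then either $G$ is an odometer and one can take $B_Y=\{\omega\}$ in (d), or $G\cong\mathbb T\times\mathbb Z/m\mathbb Z$ and one can take $B_Y=\{\omega,\omega+m\alpha\}$.

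Here $X$ need not be Toeplitz or even almost automorphic. The property in Q3 lies between (b) and (c), so it has the same criterion. This answers Q3. Applying the theorem to all infinite quotients of the maximal equicontinuous factor characterises the minimal subshifts that have any infinite almost automorphic factor with finite boundary.

Call a finite partition of $X_\omega$ *admissible* if, for some window $I$, points whose restrictions to $I$ lie in the same component of $\Gamma_I(\omega)$ lie in the same cell.

**Theorem B (classification).** Assign to an FB factor $\Psi$ the partitions $P_\omega$ of the sets $X_\omega$ into $\Psi$-fibres. This is a bijection from the FB factors over $\pi$ onto the families $(P_\omega)_{\omega\in G}$ of admissible partitions that satisfy $P_{\omega+\alpha}=\sigma P_\omega$ and are nontrivial on a finite, nonzero number of orbits.

The next theorem closes the gap between (S) and (N) and answers Q2.

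**Theorem C (one-letter criterion and its limits).**

1. Suppose that for every $\omega$ there is $j$ such that $x\mapsto x(j)$ is injective on $X_\omega$. This holds if $X$ is Toeplitz with separated holes, and also if $\pi$ is at most two-to-one. Then $X$ has an FB factor if and only if some $\Gamma_0(\omega)$ is disconnected.
2. Let $H$ be a finite simple graph with at least one edge. There are a Toeplitz subshift with separated holes and a point $\omega_0$ such that $\Gamma_0(\omega_0)=H$, while $\Gamma_0(\omega)$ is a single edge at all other boundary points.
3. Let $N\ge2$ be a power of $2$. There are two-letter Toeplitz subshifts $X_1,X_2$ over the $2$-adic odometer with the same boundary, in which every point has at most two non-periodic positions. In both, every $\Gamma_I(\omega)$ with $\operatorname{diam}I<N-1$ is complete. The subshift $X_1$ has an FB factor and $X_2$ has none.

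Taking for $H$ a path on three vertices shows that the condition in (N) is not sufficient. Taking two disjoint edges shows that the condition in (S) is not necessary, even with separated holes. Separated holes means at most one non-periodic position per point, and part 3 shows that (N) already fails with two. Part 3 also shows that the window in Theorem A cannot be bounded in advance.

Theorem A answers Q1. The next theorem shows that the Oxtoby case contains the whole Toeplitz problem.

**Theorem D (Oxtoby subshifts).** For every non-periodic Toeplitz subshift $Y$ there are a generalised Oxtoby subshift $X$ with the same odometer and a factor map $\rho:X\to Y$ such that the FB factors of $X$ are exactly the maps $\Psi\circ\rho$, where $\Psi$ is an FB factor of $Y$.

There is also a cohomological obstruction that needs no hypothesis on holes. Let $c(\omega)$ be the supremum over $I$ of the number of components of $\Gamma_I(\omega)$. It is constant along orbits. Let $r(X)$ be the rank of the dimension group of $X$, that is, the $\mathbb Q$-dimension of the space of locally constant functions $X\to\mathbb Q$ modulo coboundaries $h\circ\sigma-h$ of such functions.

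**Theorem E (counting).** If $G$ is an odometer, then
$$\sum_{\text{orbits in }G}(c(\omega)-1)\le r(X)-1 .$$
If $r=r(X)$ is finite, then $X$ has at most $\mathrm{Bell}(r)-1$ FB factors over $\pi$, where $\mathrm{Bell}(r)$ is the number of partitions of an $r$-element set. Both bounds are attained for every finite $r\ge2$.

Finally, finite boundary puts no restriction on word complexity beyond the zero entropy proved in [SS, Corollary 4.3]. This answers Q4.

**Theorem F (complexity).** Let $\Omega$ be an infinite odometer and let $\psi:\mathbb N\to[0,\infty)$ satisfy $\psi(L)/L\to0$. There is a two-letter Toeplitz subshift with odometer $\Omega$ and one-point boundary that has at least $2^{\psi(L)}$ words of length $L$ for all large $L$.

## 2. Three lemmas

For a continuous map $f$ from $X$ to a finite set, put
$$C_e(f)=\pi(f^{-1}(e)),\qquad B(f)=\bigcup_{e\ne e'}\bigl(C_e(f)\cap C_{e'}(f)\bigr),\qquad \Phi_f(x)=(f(\sigma^nx))_{n\in\mathbb Z}.$$
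So $B(f)$ is the closed set of those $\omega$ for which $f$ is not constant on $X_\omega$. We have
$$B(f\circ\sigma^n)=B(f)-n\alpha,\qquad B((f_1,\dots,f_s))=B(f_1)\cup\dots\cup B(f_s).$$
Every factor map onto a subshift has the form $\Phi_f$. If it is a factor over $\pi$, its boundary is $B(f)$.

The first lemma is the standard "invariant under no rotation" argument; compare [DD, Theorem 5.2]. In this lemma $X$ may be any minimal compact metric system with a factor map $\pi$ to $G$.

**Lemma 1.** Suppose $B(f)$ is nowhere dense and $B(f)+h\ne B(f)$ for all $h\neq0$. Then $\Phi_f:X\to Y=\Phi_f(X)$ is a factor over $\pi$, and $\pi_Y$ has a one-point fibre.

*Proof.* Let $\Phi_f(x)=\Phi_f(x')$ and $h=\pi(x')-\pi(x)$. Given $z\in X$, choose $n_k$ such that $\sigma^{n_k}x\to z$ and $\sigma^{n_k}x'$ converges, say to $z'$. Then $f(z')=f(z)$ and $\pi(z')=\pi(z)+h$. Hence $C_e(f)+h\subseteq C_e(f)$ for all $e$, and equality holds by symmetry. So $B(f)+h=B(f)$, which gives $h=0$.

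Thus $\pi$ descends to a map $\pi_Y$, which is continuous because $\Phi_f$ is a quotient map. By Baire's theorem some $\omega$ lies outside $B(f)+\mathbb Z\alpha$, and $Y_\omega$ is then a single point. ∎

**Lemma 2.** A finite partition $P$ of $X_\omega$ is admissible if and only if it is the level-set partition of $f|_{X_\omega}$ for a continuous finite-valued $f$ on $X$ such that $\omega$ is not an accumulation point of $B(f)$. One can take $f$ with exactly $|P|$ values.

*Proof.* Given such an $f$, write $f(x)=\varphi(x|_I)$ for a window $I$. Then
$$B(f)=\bigcup_{\varphi(u)\ne\varphi(v)}(C_u\cap C_v).\tag{1}$$
Hence adjacent vertices of $\Gamma_I(\omega)$ have the same value of $\varphi$, and $P$ is admissible.

Conversely, let $P$ be admissible with window $I$. Define $\varphi:A^I\to P$ by sending each vertex to the cell containing its extensions in $X_\omega$, and sending all other words to one fixed cell. Put $f(x)=\varphi(x|_I)$. If $\varphi(u)\ne\varphi(v)$, then either $u,v$ are non-adjacent vertices or the closed set $C_u\cap C_v$ misses $\omega$. So no term of the finite union (1) accumulates at $\omega$. ∎

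The next lemma turns this local condition into a global factor.

**Lemma 3.** Let $P$ be a nontrivial admissible partition of $X_\omega$. There is a continuous $f$ with $|P|$ values such that $\Phi_f$ is an FB factor over $\pi$ inducing $P$ on $X_\omega$, and one of the following holds:

- $G$ is an odometer and $B(f)=\{\omega\}$;
- $G\cong\mathbb T\times\mathbb Z/m\mathbb Z$, $|P|=2$ and $B(f)=\{\omega,\omega+m\alpha\}$.

*Proof.* Take $f_0$ with $|P|$ values from Lemma 2, and an open set $V\ni\omega$ with $V\cap B(f_0)=\{\omega\}$.

If $G$ is totally disconnected, it is an odometer, and we localise as in the proof of (S). Take $V$ clopen. Let $f=f_0$ on $\pi^{-1}(V)$, and let $f$ equal one fixed value of $f_0$ elsewhere. Then $B(f)=\{\omega\}$, and Lemma 1 applies. For $n\ne0$ the map $f\circ\sigma^n$ is constant on $X_\omega$, so $\Phi_f$ induces $P$.

Now suppose $G$ is not totally disconnected.

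*Step 1: descent near $\omega$.* Over $V\setminus\{\omega\}$ we have $f_0=\phi\circ\pi$ for a function $\phi$. Its finitely many level sets are relatively closed, so $\phi$ is locally constant. The fibre $X_\omega$ has empty interior, since otherwise minimality would give $\sigma^nX_\omega\cap X_\omega\neq\emptyset$, and so $n\alpha=0$, for some $n>0$. Hence every value of $f_0$ on $X_\omega$ is taken by $\phi$ arbitrarily near $\omega$. In particular, $\phi$ is not constant on any punctured neighbourhood of $\omega$.

*Step 2: the group.* The dual of $G$ has an element of infinite order, so it has a nonzero homomorphism to $\mathbb R$. By duality there is a nontrivial continuous homomorphism $\lambda:\mathbb R\to G$. Choose $\varepsilon>0$ with $\lambda(\varepsilon)\ne0$ and $\omega+\Lambda\subseteq V$, where $\Lambda=\lambda([-\varepsilon,\varepsilon])$.

If $\eta\notin\omega+\Lambda$ is close enough to $\omega$, the path $\eta+\lambda([0,\varepsilon])$ lies in $V\setminus\{\omega\}$, and
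$$\phi(\eta)=\phi(\eta+\lambda(\varepsilon))=\phi(\omega+\lambda(\varepsilon)).$$
If $\Lambda$ had empty interior, such $\eta$ would be dense near $\omega$, contradicting Step 1. So $\lambda(\mathbb R)$ is an open subgroup, hence compact. By the open mapping theorem it is a circle, which we identify with $\mathbb T=\mathbb R/\mathbb Z$.

The quotient $G/\mathbb T$ is cyclic of some finite order $m$. Since $\mathbb T$ is divisible, $G\cong\mathbb T\times\mathbb Z/m\mathbb Z$. The element $m\alpha\in\mathbb T$ is represented by an irrational $\beta\in(0,1)$.

*Step 3: gluing.* Choose $0<\delta<\min(\beta,1-\beta)$ with $\omega+(-\delta,\delta)\subseteq V$. The function $\phi$ is constant on each of the two arcs $\omega\pm(0,\delta)$. By Step 1 the two values differ, and $P$ consists of two corresponding cells $P_\pm$. The sets
$$U_\pm=P_\pm\cup\pi^{-1}(\omega\pm(0,\delta))$$
are open, being the level sets of $f_0$ in $\pi^{-1}(\omega+(-\delta,\delta))$. Therefore
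$$U=U_+\cup\pi^{-1}(\omega+(0,\beta))\cup\sigma^mU_-$$
is open, and so is its complement
$$U_-\cup\pi^{-1}\bigl(G\setminus(\omega+[0,\beta])\bigr)\cup\sigma^mU_+ .$$
Put $f=1_U$. Then $B(f)=\{\omega,\omega+\beta\}$, which no nonzero translation preserves because $2\beta\neq0$ in $\mathbb T$. So Lemma 1 applies. On $X_\omega$, both $f$ and $f\circ\sigma^m$ induce $P$, and every other $f\circ\sigma^n$ is constant. ∎

## 3. Proofs of Theorems A and B

Every factor $Y$ over $\pi$ has $B_Y\ne\emptyset$. Otherwise $\pi_Y$ would be a conjugacy, but an equicontinuous subshift is finite.

**Proof of Theorem A.** Assume (a). Splitting the components of $\Gamma_I(\omega)$ into two nonempty classes gives an admissible partition with two cells. Lemma 3 then gives (d) and the last assertion of the theorem. Clearly (d) implies (b), and (b) implies (c).

Assume (c), and write the factor map as $\Phi_f$. The set $B(f)$ is nonempty, compact and countable, so it has an isolated point $\omega$. By Lemma 2, $f$ induces a nontrivial admissible partition of $X_\omega$. This gives (a). ∎

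**Proof of Theorem B.** Let $\Psi=\Phi_f$ be an FB factor. Its family $(P_\omega)$ satisfies $P_{\omega+\alpha}=\sigma P_\omega$ and is nontrivial exactly on $B(f)+\mathbb Z\alpha$. The partition $P_\omega$ is induced by the finitely many maps $f\circ\sigma^n$ with $\omega+n\alpha\in B(f)$. Their tuple has finite boundary, so $P_\omega$ is admissible by Lemma 2. Each $\Psi$-fibre lies in a $\pi$-fibre, so the family determines $\Psi$.

Conversely, take a family as in the theorem. Choose representatives $\omega_1,\dots,\omega_s$ of the orbits on which it is nontrivial. Let $f_i$ be given by Lemma 3 for $P_{\omega_i}$, and put $f=(f_1,\dots,f_s)$. Since $\pi$ factors through $\Phi_{f_1}$, it factors through $\Phi_f$. The set $B(f)$ is finite. Each $\Phi_{f_i}$ induces the prescribed partitions over the orbit of $\omega_i$ and trivial partitions elsewhere. So $\Phi_f$ induces the given family. ∎

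## 4. Toeplitz preliminaries

We recall standard facts from [Wi], [Do] and [SS, Sections 2–3].

For $x\in A^{\mathbb Z}$, let $\operatorname{Per}(p,x)$ be the set of $n$ such that $x$ is constant on $n+p\mathbb Z$. The other integers are the *$p$-holes*. The word $x$ is *Toeplitz* if every integer lies in some $\operatorname{Per}(p,x)$. A *period structure* is a sequence $p_1\mid p_2\mid\cdots$ with $\bigcup_l\operatorname{Per}(p_l,x)=\mathbb Z$ and $\emptyset\ne\operatorname{Per}(p_l,x)\ne\operatorname{Per}(p,x)$ for $0<p<p_l$.

The orbit closure $X$ of a non-periodic Toeplitz word $x$ is minimal. Its maximal equicontinuous factor is the odometer $\Omega=\varprojlim\mathbb Z/p_l\mathbb Z\supset\mathbb Z$ with $\alpha=1$, and we normalise $\pi(x)=0$. The non-periodic positions of $y\in X$ are the $n$ with $\pi(y)+n\in B_X$. The word has *separated holes* if the minimal distance between $p_l$-holes tends to infinity, which is equivalent to every orbit meeting $B_X$ at most once. Since the orbit of $x$ is dense,
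$$C_u=\overline{\{n\in\mathbb Z:(\sigma^nx)|_I=u\}}\subseteq\Omega.\tag{2}$$

Put $p_0=1$ and $q_l=p_{l+1}/p_l$. Each $\omega\in\Omega$ has a digit expansion $\sum_{l\ge0}d_l(\omega)p_l$ with $0\le d_l<q_l$. The integers are the points whose digits are eventually $0$ or eventually $q_l-1$.

A *level-$l$ cylinder* is a coset of $p_l\Omega$. It is the *parent* of the $q_l$ cylinders of level $l+1$ inside it, its *children*. A *gap* of a nonempty closed set $K$ is a maximal cylinder disjoint from $K$. The gaps partition $\Omega\setminus K$. If a cylinder $Z$ meets $K$, then every gap that meets $Z$ is strictly contained in $Z$.

Our examples use the usual semicocycle construction in the following form.

**Lemma 4.** Let $K\subseteq\Omega\setminus\mathbb Z$ be compact, with $K+h\ne K$ for all $h\ne0$. Let $g:\Omega\setminus K\to A$ be locally constant, with at least two cluster values at every point of $K$. Then $x=g|_{\mathbb Z}$ is Toeplitz. Its subshift has odometer $\Omega$ and boundary $K$, and $C_a=\overline{g^{-1}(a)}$.

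*Proof.* Local constancy makes $x$ Toeplitz. The point $(x,0)\in A^{\mathbb Z}\times\Omega$ returns to each of its neighbourhoods along some $p_l\mathbb Z$, so its orbit closure is minimal. On this system let $f$ be the letter at position $0$, and use the projection to $\Omega$. Since $g^{-1}(a)$ is open,
$$C_a(f)=\overline{\mathbb Z\cap g^{-1}(a)}=\overline{g^{-1}(a)}.$$
Hence $B(f)=K$, which is nowhere dense because it misses $\mathbb Z$. By Lemma 1 the subshift generated by $x$ is an almost one-to-one extension of $\Omega$. So $\Omega$ is its maximal equicontinuous factor. ∎

In the $2$-adic integers $\mathbb Z_2$, the condition $K+h\neq K$ is automatic for nonempty compact $K\subseteq\mathbb Z_2\setminus\mathbb Z$. Indeed, every nonzero closed subgroup is open, while $K$ is nowhere dense.

## 5. Proof of Theorem C

We first record two properties of the graphs. Let $I\subseteq I'$.

**(R1)** Restriction maps $V_{I'}(\omega)$ onto $V_I(\omega)$ and sends adjacent vertices to adjacent or equal vertices. This holds because $C_{u'}\subseteq C_{u'|_I}$. So disconnectedness persists when the window grows.

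**(R2)** If restriction is injective on $V_{I'}(\omega)$, it is a graph isomorphism. Indeed, let $u'$ be the only vertex extending $u$. Then $C_u$ is the union of $C_{u'}$ and finitely many closed sets that miss $\omega$. So $C_u$ and $C_{u'}$ coincide near $\omega$.

**Part 1.** With separated holes, the points of a fibre agree outside a single position, so the hypothesis holds. It clearly holds for fibres with at most two points.

Suppose $\Gamma_I(\omega)$ is disconnected and $x\mapsto x(j)$ is injective on $X_\omega$. By (R1) and (R2), the graph
$$\Gamma_{I\cup\{j\}}(\omega)\cong\Gamma_{\{j\}}(\omega)\cong\Gamma_0(\omega+j\alpha)$$
is disconnected. Now apply Theorem A.

**Part 2.** Take $\Omega=\mathbb Z_2$ with $p_l=4^l$. Choose $\nu:\mathbb N_0\to\mathbb N_0$ taking every value infinitely often, and put
$$K=\Bigl\{\sum_{i\ge0}e_{\nu(i)}4^i:\ e\in\{1,2\}^{\mathbb N_0}\Bigr\}.$$
This is a Cantor set disjoint from $\mathbb Z$. Distinct points of $K$ differ in infinitely many digits, whereas adding an integer to a non-integer changes only finitely many digits. So every orbit meets $K$ at most once.

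Fix $\omega_0\in K$. Partition $K\setminus\{\omega_0\}$ into nonempty clopen subsets $K_1,K_2,\dots$ of $K$ that converge to $\omega_0$. Let $A$ be the vertex set of $H$. List the edges of $H$ as $E_1,E_2,\ldots\subseteq A$, each infinitely often. Define $F(\omega_0)=A$, and $F(\kappa)=E_n$ for $\kappa\in K_n$.

On each gap $W$ of $K$, with parent $W^+$, let $g$ be a locally constant function whose range is exactly $\bigcup_{\kappa\in K\cap W^+}F(\kappa)$.

We claim that the set of cluster values of $g$ at $\omega\in K$ is $F(\omega)$. Every small enough cylinder $Z\ni\omega$ satisfies $F(\kappa)\subseteq F(\omega)$ for all $\kappa\in K\cap Z$. Every gap meeting $Z$ has its parent inside $Z$, so $g(Z\setminus K)\subseteq F(\omega)$. The child of $Z$ with new digit $0$ is a gap on which $g$ takes all values in $F(\omega)$. This proves the claim.

Lemma 4 gives a Toeplitz word $x$ whose subshift has boundary $K$, and hence separated holes. For $a\ne b$,
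$$C_a\cap C_b=\{\omega_0\}\cup\bigcup_{n:\,E_n=\{a,b\}}K_n .$$
This set accumulates at $\omega_0$ exactly when $\{a,b\}$ is an edge of $H$. So $\Gamma_0(\omega_0)=H$. Each $K_n$ is perfect, so $\Gamma_0(\omega)$ is the single edge $E_n$ for $\omega\in K_n$.

**Part 3.** Let $H_1$ have vertices $a,b,c$ and the single edge $\{b,c\}$. Let $H_2$ be this edge alone. Apply part 2 to both graphs with the same $K$, obtaining words $x_1,x_2$. Let $X_t$ be generated by $\tau(x_t)$, where
$$\tau(a)=0^N,\qquad\tau(b)=0^{N-1}1,\qquad\tau(c)=10^{N-1}.$$

Put $K'=NK\cup(NK+N-1)$. The word $\tau(x_t)$ is the restriction to $\mathbb Z$ of a locally constant function $g'$ on $\mathbb Z_2\setminus K'$. Explicitly, $g'(N\eta+i)=\tau(g(\eta))_i$ for $i\in\{0,N-1\}$ and $\eta\notin K$, and $g'=0$ on $N\mathbb Z_2+i$ for $0<i<N-1$. Since $\{b,c\}\subseteq F(\kappa)$ for all $\kappa\in K$, both $0$ and $1$ are cluster values at every point of $K'$. By Lemma 4, both subshifts have odometer $\mathbb Z_2$ and boundary $K'$.

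An element of $\mathbb Z_2$ whose $N$-fold multiple is an integer is itself an integer. Hence an orbit meets $K'$ either not at all or in exactly two points, at distance $N-1$.

The set $K'=C_0\cap C_1$ is perfect, so every $\Gamma_0(\omega)$ is complete. If $\operatorname{diam}I<N-1$, the points of a fibre differ in at most one position of $I$. By (R2), $\Gamma_I(\omega)$ is complete too.

By (2), the graph $\Gamma_{[0,N-1]}(N\kappa)$ of $X_t$ is isomorphic, via $\tau$, to the graph $\Gamma_0(\kappa)$ of the subshift generated by $x_t$. For $t=1$ and $\kappa=\omega_0$ this is the disconnected graph $H_1$. So $X_1$ has an FB factor. For $t=2$ it has two vertices for every $\kappa\in K$, so $X_2\to\mathbb Z_2$ is at most two-to-one. By part 1, $X_2$ has no FB factor. ∎

## 6. Proof of Theorem D

A Toeplitz word is *generalised Oxtoby* for a period structure $(p_l)$ if two conditions hold for every $l$:

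- in each interval $[kp_l,(k+1)p_l)$, either all or none of the $p_l$-holes are $p_{l+1}$-holes;
- at least two of these intervals with $0\le k<q_l$ contain $p_{l+1}$-holes.

We add to $Y$ a second layer whose non-periodic positions can be filled freely, in the spirit of [Wi, Section 4]. We then show that this layer creates no new components. In this section $V_J$ and $\Gamma_J$ refer to the window $[-J,J]$. By (R1), these windows suffice to define admissibility.

**Step 1: the scale.** Let the Toeplitz word $y$ generate $Y$. If $C^Y_u$ meets a cylinder, it contains a subcylinder. This follows from (2), because every occurrence of $u$ in $y$ repeats with a period from the period structure. So we can choose $p_0=1$ and a subsequence $p_1,p_2,\dots$ of a period structure such that, for all $l\ge0$:

- (i) $[-p_l,p_l)\subseteq\operatorname{Per}(p_{l+1},y)$;
- (ii) if $J\le l$, $u\in A^{[-J,J]}$ and $C_u^Y$ meets a level-$l$ cylinder, then $C_u^Y$ contains at least four of its children.

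In particular $q_l\ge4$. Put
$$D_l=\{1,\dots,q_l-2\},\qquad K=\{\omega:d_l(\omega)\in D_l\text{ for all }l\},\qquad N_J(\omega)=\{j\in[-J,J]:\omega+j\in K\}.$$
The compact set $K$ misses $\mathbb Z$. Each gap of $K$ has some level $l+1$ and last digit $0$ or $q_l-1$. By (i), $y$ is constant on the integers of each gap. So $y$ extends to a function $g_Y$ on $\Omega\setminus K$ that is constant on gaps.

The image of $K$ modulo $p_l$ is invariant under no nonzero translation. To see this, suppose $h\not\equiv0\pmod{p_l}$ preserves it, and let $d_i(h)$, with $i<l$, be the first nonzero digit of $h$. Then $D_i+d_i(h)=D_i$ modulo $q_i$. This is impossible for a nonempty proper interval.

**Step 2: the second layer.** We choose $z:\Omega\setminus K\to\{0,1\}$, constant on gaps, with the following property.

$(*)$ For all $J$, $k$, $\omega$, $u\in V_J^Y(\omega)$ and $s\in\{0,1\}^{N_J(\omega)}$, there is an integer $n\equiv\omega\pmod{p_k}$ with $y[n-J,n+J]=u$ and $z(n+j)=s(j)$ for all $j\in N_J(\omega)$.

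Each requirement depends only on $J$, $k$, $u$, $s$, $N_J(\omega)$ and $\omega\bmod p_k$. So there are countably many, and we meet them one at a time, assigning values to finitely many gaps at each stage.

Given a requirement, fix an $\omega$ that gives rise to it. Take $k'\ge k$ larger than the levels of all gaps assigned so far, with $p_{k'}>2J$. By (2) there is $n\equiv\omega\pmod{p_{k'}}$ with $y[n-J,n+J]=u$. For $j\in N_J(\omega)$, the level-$k'$ cylinders of the points $n+j$ are distinct and meet $K$. Hence these points lie in distinct gaps of level greater than $k'$, which are still unassigned. Give these gaps the values $s(j)$. Gaps that are never assigned get the value $0$.

**Step 3: the Oxtoby word.** Let $x=(g_Y,z)|_{\mathbb Z}$. By $(*)$ with $J=0$, both values of $z$ cluster at every point of $K$. So the $p_l$-holes of $x$ are exactly the integers with $d_i\in D_i$ for all $i<l$.

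By Step 1, this set of holes has least period $p_l$. Hence $(p_l)$ is a period structure of $x$. The interval $[kp_l,(k+1)p_l)$, with $0\le k<q_l$, keeps all its holes if $k\in D_l$ and none otherwise. So $x$ is generalised Oxtoby.

By Lemma 4 its subshift $X$ has odometer $\Omega$. Deleting the second layer is a factor map $\rho:X\to Y$ with $\pi_X=\pi_Y\circ\rho$. By $(*)$, (2) and the local constancy of $z$,
$$V_J^X(\omega)=\{(u,t):u\in V_J^Y(\omega),\ t(j)=z(\omega+j)\text{ for all }j\in[-J,J]\setminus N_J(\omega)\}.\tag{3}$$

**Step 4: distinct vertices with the same first layer $u$ are adjacent.** If $N_J(\omega)=\emptyset$, there is only one such vertex. Otherwise $\omega\notin\mathbb Z$, so for all large $k$ the residue of $\omega$ modulo $p_k$ lies in $[J,p_k-J)$. Adding $j\in[-J,J]$ then affects no digit of index $k$ or higher. Since some $\omega+j$ lies in $K$, it follows that $d_k(\omega)\in D_k$ for large $k$.

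For large $k$, condition (ii) gives a digit $d\in D_k\setminus\{d_k(\omega)\}$ such that the corresponding child of $\omega+p_k\Omega$ lies in $C_u^Y$. Let $\omega_k$ be $\omega$ with its digit $d_k$ replaced by $d$. Then
$$\omega_k\ne\omega,\qquad\omega_k\to\omega,\qquad u\in V_J^Y(\omega_k),\qquad N_J(\omega_k)=N_J(\omega).$$
For large $k$ we also have $z(\omega_k+j)=z(\omega+j)$ for all $j\in[-J,J]\setminus N_J(\omega)$. By (3), every vertex $(u,t)$ at $\omega$ is a vertex at $\omega_k$. This proves the claim.

**Step 5: comparison.** For distinct $u,v\in V_J^Y(\omega)$ we have the finite union
$$C^Y_u\cap C^Y_v=\bigcup_{t,t'}\bigl(C^X_{(u,t)}\cap C^X_{(v,t')}\bigr).$$
So $u$ and $v$ are adjacent if and only if some vertices $(u,t)$ and $(v,t')$ are adjacent. Together with Step 4, this shows that the components of $\Gamma_J^X(\omega)$ are exactly the preimages of the components of $\Gamma_J^Y(\omega)$.

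Thus the admissible partitions of $X_\omega$ are exactly the $\rho$-preimages of the admissible partitions of $Y_\omega$. Theorem B finishes the proof. ∎

## 7. Proofs of Theorems E and F

Both proofs use the following construction. Fix an infinite odometer $\Omega$ with scale $1=p_0<p_1<\cdots$ and a point $\omega_*\notin\mathbb Z$. The clopen sets
$$R_k=(\omega_*+p_k\Omega)\setminus(\omega_*+p_{k+1}\Omega),\qquad k\ge0,$$
partition $\Omega\setminus\{\omega_*\}$ and converge to $\omega_*$. Suppose $g$ is locally constant on each $R_k$ and has at least two cluster values at $\omega_*$. Then Lemma 4 gives a Toeplitz subshift with odometer $\Omega$ and boundary $\{\omega_*\}$.

**Proof of Theorem E.** We use the Gottschalk–Hedlund theorem [GH]: on a minimal compact system, a continuous real function with uniformly bounded Birkhoff sums equals $h\circ\sigma-h$ for some continuous real $h$.

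*The rank bound.* Take $\omega_1,\dots,\omega_s$ on distinct orbits, with nontrivial admissible partitions $P_i$ of their fibres. Let $f_i$ be given by Lemma 3, so that $B(f_i)=\{\omega_i\}$. Label its values $0,\dots,|P_i|-1$; all of them are taken on $X_{\omega_i}$. Let $Y=\Phi_{(f_1,\dots,f_s)}(X)$.

Suppose that a rational combination
$$F=a_0+\sum_{i=1}^s\sum_{e=1}^{|P_i|-1}a_{i,e}1_{\{f_i=e\}}$$
is a coboundary on $X$. Then $F$ has bounded Birkhoff sums. It descends to a function of the zero coordinate of $Y$, so $F=h\circ\sigma-h$ on $Y$ with $h$ continuous.

Two points $y,y'\in Y_{\omega_i}$ can differ only at position $0$, and only in the $i$-th component. Hence, for every $M$,
$$F(y)-F(y')=\sum_{|n|\le M}\bigl(F(\sigma^ny)-F(\sigma^ny')\bigr).$$
The sum telescopes to
$$\bigl[h(\sigma^{M+1}y)-h(\sigma^{M+1}y')\bigr]-\bigl[h(\sigma^{-M}y)-h(\sigma^{-M}y')\bigr],$$
which tends to $0$ by uniform continuity of $h$. Choosing $y,y'$ whose $i$-th components at position $0$ are $e$ and $0$ gives $a_{i,e}=0$. Boundedness of the Birkhoff sums then gives $a_0=0$.

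So $1+\sum_i(|P_i|-1)\le r(X)$. Taking the supremum over all choices proves the first bound.

*The number of factors.* Suppose $r=r(X)$ is finite. Let $c_1,\dots,c_s$ be the values of $c$ on the orbits where $c>1$. By (R1), the component partition of a fibre is refined as the window grows, so it stabilises. By Theorem B there are exactly $\prod_i\mathrm{Bell}(c_i)-1$ FB factors.

Glue sets of sizes $c_1,\dots,c_s$ together at one common point. A tuple of partitions of these sets generates a partition of the union, from which the tuple is recovered by restriction. The union has $1+\sum_i(c_i-1)\le r$ elements. Hence $\prod_i\mathrm{Bell}(c_i)\le\mathrm{Bell}(r)$.

*Sharpness.* Given $r\ge2$, let $g=k\bmod r$ on $R_k$. The resulting subshift $X$ has $|X_{\omega_*}|=c(\omega_*)=r$.

A locally constant function $F:X\to\mathbb Q$ is constant on all fibres except finitely many of the form $X_{\omega_*+n}$. The $r$ functions $1_{\{x(-n)=a\}}$ restrict to the indicators of the $r$ points of $X_{\omega_*+n}$, and they are constant on all other fibres. After subtracting a linear combination of such functions, $F$ descends to a locally constant function on $\Omega$.

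That function factors through some $\mathbb Z/p_l\mathbb Z$, so it is cohomologous to a constant. Thus the $r$ functions $1_{\{x(0)=a\}}$, whose sum is $1$, span modulo coboundaries. So $r(X)\le r$, and both bounds are equalities. ∎

**Proof of Theorem F.** Choose integers $L_0<L_1<\cdots$ such that $\psi(L)\le L/p_{k+1}$ for all $L\ge L_k$. Choose an integer $n_k\in R_k$. Then $n_k+p_{k+1}\mathbb Z\subseteq R_k$.

A locally constant function can be prescribed freely at finitely many points. So we can define $g:R_k\to\{0,1\}$ such that the sequence $(g(n_k+ip_{k+1}))_{i\in\mathbb Z}$ contains every binary word of length $L_{k+1}$. Both letters cluster at $\omega_*$. Hence $x=g|_{\mathbb Z}$ generates a Toeplitz subshift with odometer $\Omega$ and boundary $\{\omega_*\}$.

Let $L_k\le L<L_{k+1}$. An interval of length $L$ that starts in $n_k+p_{k+1}\mathbb Z$ contains $\lceil L/p_{k+1}\rceil\le L_{k+1}$ terms of this progression. Every binary pattern occurs on these terms. So $x$ has at least $2^{L/p_{k+1}}\ge2^{\psi(L)}$ words of length $L$. ∎
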